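\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
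\newcommand{\ba}{\mathbf a}
\newcommand{\bP}{\mathbf P}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[Holomorphic cylinders and open tori]{Holomorphic cylinders and open tori\\ in log Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the naive counts of rational curves in a smooth affine log Calabi-Yau variety with maximal boundary decide whether the variety contains a Zariski open algebraic torus.
In dimension $n$, there is such a torus if and only if some count of cylinders is equal to one, and remains equal to one when an end of the cylinder is split into $n$ independent ends.
Without the second condition we still obtain rationality.
We deduce that containing an open torus is invariant under log smooth deformations whose boundary supports an ample divisor.
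The proofs use deformation theory and a non-archimedean rescaling argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The mirror of a log Calabi-Yau variety is built from numbers of curves.
For surfaces, Yu \cite{Yu1,Yu2} defined counts of holomorphic cylinders, and proved that they are nonnegative integers which multiply under gluing.
Keel and Yu \cite{KY} developed these ideas into a mirror construction in every dimension, under the hypothesis that the variety contains a Zariski open algebraic torus.
Every Looijenga pair satisfies this hypothesis (see \cite[Proposition 1.3]{GHK}), but it can fail from dimension three on (see \cite{Ka} and Example \ref{ex:quotient}).
The mirror algebra has since been constructed without it \cite{GS,KWY}.

It is then natural to go in the opposite direction, and to ask what the numbers say about the variety.
Since they count actual curves, their smallest nonzero value is one.
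Inside a torus, a rational curve is determined by its punctures, its contact orders and one of its points, so this value is attained.
In this paper we prove the converse: a count equal to one produces the torus.
Thus the torus hypothesis, which is an existence statement in birational geometry, is equivalent to a numerical condition on the curve counts.

\bigskip
We now state the results.

Let $U$ be a smooth affine complex log Calabi-Yau variety of dimension $n\ge 2$ with maximal boundary.
Let $Y$ be a smooth projective compactification whose boundary $D=Y\setminus U$ has simple normal crossings (snc).
Let $P_1,\dots,P_k$, $k\ge 2$, be nonzero integer points of the essential skeleton of $U$, and let $\beta$ be a curve class on $Y$.
Fix a general pointed rational curve $(\bbP^1,a_1,\dots,a_k,\infty)$ and a general point $x\in U$.
We denote by $N(P_1,\dots,P_k,\beta)$ the number of maps $\bbP^1\to Y$ of class $\beta$ which send $\infty$ to $x$, meet $D$ at $a_j$ with contact order $P_j$, and meet $D$ nowhere else.
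For $k=2$ this is a number of cylinders.
We call $(P_1,\dots,P_k,\beta)$ \emph{connecting} if these curves, for varying domains, join two general points of $U$.
The precise definitions are given in Section \ref{sec:review}.

\begin{thm}[Criterion for an open torus]\label{thm:criterion}
Let $\sigma$ be an $n$-dimensional cone of the essential skeleton.
The following are equivalent:
\begin{enumerate}
\item \label{item:torus} The variety $U$ contains a Zariski open subset isomorphic to $\Gm^n$.
\item \label{item:split} There are linearly independent integer points $P_1,\dots,P_n\in\sigma$, a nonzero integer point $Q$ of the skeleton and a class $\beta$ such that
\[N(P_1+\dots+P_n,Q,\beta)=N(P_1,\dots,P_n,Q,\beta)=1.\]
\item \label{item:connecting} We have $N(P_1,\dots,P_k,\beta)=1$ for some connecting $(P_1,\dots,P_k,\beta)$.
\end{enumerate}
\end{thm}

One cannot drop the word ``connecting'' in (\ref{item:connecting}), nor replace one by two (see Example \ref{ex:quotient}).
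The count of cylinders alone has the following consequence.

\begin{thm}[Rationality]\label{thm:rationality}
If $N(P,Q,\beta)=1$ for some $P$ in the interior of an $n$-dimensional cone, then $U$ is rational.
\end{thm}

When $K_Y+D\sim 0$ and $D$ supports an ample divisor, Johnston \cite{Jo} proved that $N(P_1,\dots,P_k,\beta)$ is the coefficient of $z^\beta\theta_0$ in the product $\theta_{P_1}\cdots\theta_{P_k}$ in the Gross-Siebert mirror algebra.
So in this case Theorem \ref{thm:criterion} says that the multiplication table of the theta functions decides whether $U$ contains a torus.

Rationality is not invariant in smooth projective families \cite{HPT}.
As an application of the criterion, we show that the stronger property of containing a torus behaves better.

\begin{thm}[Deformation invariance]\label{thm:deformation}
Let $\cY\to S$ be a smooth projective morphism over a connected complex variety.
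Let $\cD\subset\cY$ be a divisor which is snc over $S$ and is the support of an effective relatively ample divisor.
Assume that every fiber $U_s$ of $\cY\setminus\cD\to S$ is log Calabi-Yau with maximal boundary.
If one fiber $U_s$ contains a Zariski open torus, then every fiber does.
\end{thm}

In particular all the fibers are then rational, and the results of \cite{KY} apply to all of them.

Here is the idea of the main implication (\ref{item:connecting})$\Rightarrow$(\ref{item:torus}).
Fix a very general point $x\in U$.
For general punctures $\ba=(a_1,\dots,a_k)$ there is a unique curve $f_\ba$ with $f_\ba(\infty)=x$.
So $\ba\mapsto f_\ba(0)$ is a rational map $\Psi\colon\Gm^k\dashrightarrow U$.
If $\Psi$ had a pole, then by rescaling the curve over a non-archimedean field we would obtain an affine line through $x$, and there is none.
Hence $\Psi$ is a morphism.
It follows that all general lines in the torus, and not only those used to define $\Psi$, are mapped to curves of the given type.
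Using uniqueness a second time, we find that the general fibers of $\Psi$ are the cosets of a subgroup.
The quotient is the required torus.

Let us also say what is not proved.
Affineness is used in an essential way, and we do not know whether Theorems \ref{thm:criterion} and \ref{thm:deformation} have analogs for arbitrary log Calabi-Yau pairs.
We give no bound on the class $\beta$ in Theorem \ref{thm:criterion}.
Theorem \ref{thm:deformation} does not settle the conjecture of Hacking-Keel-Yu \cite{HKY} that the moduli spaces of log Calabi-Yau pairs are unirational.

\bigskip
\paragraph{\textbf{Related works}}
The counts are those of \cite[Definition 1.1]{KY}.
The smoothness argument in Section \ref{sec:review} is from \cite[\S 5]{Yu2}, where it is credited to Keel.
That a torus gives counts equal to one is essentially known, and underlies the degeneration argument of \cite{KY}.
Varieties containing a torus are studied in birational geometry under the name \emph{cluster type}; see the survey \cite{Mo}.
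Ji and Moraga \cite{JM} proved that this property is constructible in families of smooth Fano varieties, and Moraga and Z\'u\~niga \cite{MZ} studied its behavior under degeneration.
The easy half of Theorem \ref{thm:deformation}, Proposition \ref{prop:specialization}, is close to their work and to the specialization theorem of Chambert-Loir, Kontsevich and Tschinkel \cite{CKT}.
In the other half we deform divisors by means of log plurigenera, an idea of de Fernex and Hacon \cite{dFH}.
Parametrizing a variety by the rational curves through one point goes back to Mori \cite{Mori}, and the rescaling in Proposition \ref{prop:morphism} is a non-archimedean form of Brody's lemma \cite{Br}.

\section{Review of the counting of rational curves}\label{sec:review}

In this section we fix the notation and recall why the counts are well defined.
We work over $\C$.

Let $U\subset Y$ and $D=\sum D_i$ be as in the introduction.
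That $U$ is \emph{log Calabi-Yau} means that $h^0(m(K_Y+D))=1$ for all $m\ge 1$, and that a generator $\omega$ of $H^0(K_Y+D)$ vanishes nowhere on $U$.
A component $D_i$ is \emph{essential} if $\omega$ has a pole along it.
That $U$ has \emph{maximal boundary} means that $n$ essential components have a common point.

A form on a smooth variety is \emph{logarithmic} if it has logarithmic poles on an snc compactification.
Such forms are preserved by pullback, and the logarithmic $n$-forms on $\Gm^n$ are the constant multiples of $\dlog t_1\wedge\dots\wedge\dlog t_n$.

\begin{lem}\label{lem:open}
Every birational morphism $j\colon\Gm^n\to U$ is an open immersion.
\end{lem}
\begin{proof}
The form $j^*\omega$ is logarithmic and nonzero, so it vanishes nowhere.
Hence $j$ is \'etale, and we conclude by Zariski's main theorem.
\end{proof}

\begin{defin}
A \emph{contact order} $P$ consists of a nonempty set $I$ of essential components, a connected component $Z(P)$ of $\bigcap_{i\in I}D_i$, and positive integers $m_i(P)$ for $i\in I$.
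We put $m_i(P)=0$ for $i\notin I$.
We denote by $v_P$ the monomial valuation with center $Z(P)$ which gives weight $m_i(P)$ to a local equation of $D_i$.
\end{defin}

Contact orders are the nonzero integer points of the essential skeleton.
The map $P\mapsto v_P$ is a bijection onto the set of positive integer multiples of the divisorial valuations along which $\omega$ has a pole (see \cite[\S 2]{KY}).
In particular this set depends only on the function field and on $\omega$.
An $n$-dimensional cone $\sigma$ of the skeleton is given by a point $o$ lying on $n$ essential components.
Its nonzero integer points are the contact orders with $o\in Z(P)$.
We identify them with $\Z_{\ge0}^n\setminus 0$, and add them accordingly.

\begin{defin}
Let $\bP=(P_1,\dots,P_k)$ be contact orders with $k\ge 2$, let $\beta\in N_1(Y)$, and let $\ba=(a_1,\dots,a_k)$ be distinct points of $\bbP^1$.
A \emph{curve of type $(\bP,\beta)$ with punctures $\ba$} is a morphism $f\colon\bbP^1\to Y$ of class $\beta$, whose image meets $U$, such that
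\[f(a_j)\in Z(P_j)\ \text{ for all } j,\qquad f^*D_i=\sum_j m_i(P_j)\,[a_j]\ \text{ for all } i.\]
It is a \emph{cylinder} if $k=2$.
It is \emph{free} if the vector bundle $f^*T_Y(-\log D)$ is trivial.
\end{defin}

We will need to let the punctures collide and to let the target vary, so we state the deformation theory in the following form.

\begin{lem}\label{lem:etale}
Let $\cY\to S$ be smooth and projective, let $\cD=\sum\cD_i$ be snc over $S$, and put $\cU=\cY\setminus\cD$.
Let $B$ be a variety, and let $\Delta_i\subset\bbA^1\times B$ be effective Cartier divisors which are finite and flat over $B$.
Let $\cH$ be the scheme of triples $(b,s,f)$, where $f\colon\bbP^1\to Y_s$ satisfies $f^*\cD_i=\Delta_{i,b}$ for all $i$.
Put $E=f^*T_{Y_s}(-\log D_s)$.
Then the tangent space at $f$ of the fiber of $\cH$ over $(b,s)$ is $H^0(\bbP^1,E)$.
If $E$ is trivial, then the map
\[\cH\longrightarrow B\times\cU,\qquad (b,s,f)\longmapsto(b,f(\infty))\]
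is \'etale at $(b,s,f)$.
\end{lem}
\begin{proof}
Let $A'\to A$ be a small extension of Artin local $\C$-algebras with kernel $J$.
Consider an $A$-point $f_A$ of $\cH$ extending $f$, and a lift to $A'$ of its image in $B\times S$.
Choose relative \'etale coordinates $y_1,\dots,y_n$ on $\cY$ such that $y_1,\dots,y_r$ define the local branches of $\cD$.
For $i\le r$ we have locally $f_A^*y_i=\delta_iu_i$, where $\delta_i$ is an equation of the corresponding $\Delta_i$ and $u_i$ is a unit.
Since $\delta_i$ is not a zero divisor, a local lift of $f_A$ is the same as a lift of $u_1,\dots,u_r$ and of $f_A^*y_{r+1},\dots,f_A^*y_n$.
So local lifts exist, and they form a torsor under $E\otimes J$.
This gives the tangent space.
If $E$ is trivial, then $H^1(E)=0$ and $H^0(E)\to E_\infty$ is bijective.
Hence there is a unique global lift with prescribed value at $\infty$.
\end{proof}

Let $C_k\subset\Gm^k$ be the open set of $k$-tuples of distinct points.
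Let $H(\bP,\beta)$ be the scheme of pairs $(\ba,f)$, where $\ba\in C_k$ and $f$ is a curve of type $(\bP,\beta)$ with punctures $\ba$.
It is of finite type.
Let $H^\fr(\bP,\beta)$ be the open subset of free curves.
By Lemma \ref{lem:etale}, the map
\[\Phi\colon H(\bP,\beta)\longrightarrow C_k\times U,\qquad(\ba,f)\longmapsto(\ba,f(\infty))\]
is \'etale on $H^\fr(\bP,\beta)$.

\begin{prop}[{cf.\ \cite[Proposition 5.1]{Yu2}, \cite[Proposition 3.12]{KY}}]\label{prop:count}
There is a dense open subset $O\subset C_k\times U$ over which all curves are free and $\Phi$ is finite \'etale.
\end{prop}
\begin{proof}
The divisor $\dv(\omega)+D$ is supported on the inessential components, which our curves do not meet.
So $E=f^*T_Y(-\log D)$ has degree zero.
By \cite[Proposition III.10.6]{Ha}, the derivative of $\Phi$ is surjective at all points above some dense open subset.
At such a point $H^0(E)\to E_\infty$ is surjective, so $E$ is a sum of line bundles of nonnegative degrees, and hence trivial.
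Therefore $\Phi$ is \'etale over this open subset, and it is finite over a smaller one.
\end{proof}

\begin{defin}
We define $N(\bP,\beta)\in\Z_{\ge0}$ to be the degree of $\Phi$ over $O$.
We say that $(\bP,\beta)$ is \emph{connecting} if the map
\[H^\fr(\bP,\beta)\longrightarrow U\times U,\qquad(\ba,f)\longmapsto(f(\infty),f(0))\]
is dominant.
\end{defin}

Note that $N(\bP,\beta)>0$ if and only if there is a free curve of type $(\bP,\beta)$.
Note also that if $N(\bP,\beta)=1$, then $H^\fr(\bP,\beta)$ is irreducible, because each of its components dominates $C_k\times U$.

\begin{rem}\label{rem:blowup}
Let $Y'\to Y$ be a sequence of blowups of boundary strata.
A curve of type $(\bP,\beta)$ lifts uniquely to $Y'$.
The type of the lift depends only on $(\bP,\beta)$, since its class is determined by $\beta$ and by the intersection numbers with the exceptional divisors.
The logarithmic tangent bundle of $Y$ pulls back to that of $Y'$.
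So the counts, freeness and the connecting property are unchanged.
After such blowups we may assume that each $Z(P_j)$ is a component of the boundary.
In this case the evaluation $f\mapsto f(a_j)\in Z(P_j)$ is smooth at every free curve, because $H^0(E)$ surjects onto $E_{a_j}$, which surjects onto the tangent space of $Z(P_j)$.
\end{rem}

\section{Splitting an end of a cylinder}\label{sec:splitting}

In this section we prove the implications (\ref{item:split})$\Rightarrow$(\ref{item:connecting}) and (\ref{item:torus})$\Rightarrow$(\ref{item:split}) of Theorem \ref{thm:criterion}.
They follow from Propositions \ref{prop:splitting} and \ref{prop:torus} respectively.
We fix the cone $\sigma$ and the corresponding point $o$.
We number the components so that $D_1,\dots,D_n$ pass through $o$, and we choose local equations $y_1,\dots,y_n$ for them.

\begin{prop}\label{prop:splitting}
Let $P_1,\dots,P_n\in\sigma$ be linearly independent, and put $P=P_1+\dots+P_n$.
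If $N(P,Q,\beta)>0$, then $N(P_1,\dots,P_n,Q,\beta)>0$, and $(P_1,\dots,P_n,Q,\beta)$ is connecting.
\end{prop}
\begin{proof}
The matrix $(m_i(P_j))_{1\le i,j\le n}$ is invertible.
In particular $m_i(P)>0$ for $i\le n$, so $Z(P)=\{o\}$.
Choose a free cylinder $f$ of type $(P,Q,\beta)$, parametrized so that its punctures are $0$ and $1$.
Apply Lemma \ref{lem:etale} with $B=\bbA^n$ and
\[\Delta_{i,\ba}=\sum_{j=1}^n m_i(P_j)\,[a_j]+m_i(Q)\,[1].\]
We obtain a holomorphic family of maps $f_{\ba,x}$, for $\ba$ near $0$ and $x$ near $f(\infty)$, which deforms $f$ and satisfies $f_{\ba,x}(\infty)=x$ and $f_{\ba,x}^*D_i=\Delta_{i,\ba}$.
If the $a_j$ are distinct, then $f_{\ba,x}$ is a free curve of type $(P_1,\dots,P_n,Q,\beta)$.
This proves the first assertion.

For $s$ near $0$ we have
\[y_i(f_{\ba,x}(s))=u_i(\ba,x,s)\prod_{j=1}^n(a_j-s)^{m_i(P_j)},\]
where $u_i$ is holomorphic and invertible.
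Therefore, as $\ba\to0$,
\[a_j\frac{\partial}{\partial a_j}\log y_i(f_{\ba,x}(0))\longrightarrow m_i(P_j).\]
So the map $(\ba,x)\mapsto(x,f_{\ba,x}(0))$ is a local isomorphism when the $a_j$ are small and nonzero.
This proves the second assertion.
\end{proof}

\begin{prop}\label{prop:torus}
Let $T\subset U$ be an open torus.
Then Condition (\ref{item:split}) of Theorem \ref{thm:criterion} holds.
Moreover, the data can be chosen so that every curve of type $(P_1,\dots,P_n,Q,\beta)$ which meets $T$ maps the complement of its punctures into $T$.
\end{prop}
\begin{proof}
Since $T$ is affine, $U\setminus T$ has pure codimension one.
Let $W_1,\dots,W_r\subset Y$ be the closures of its components.
By the definition of a monomial valuation, a curve $f$ not contained in $W_l$ and having contact order $P$ at $a$ satisfies
\begin{equation}\label{eq:order}
\ord_a f^*W_l\ge v_P(W_l).
\end{equation}
On $\sigma$, the function $P\mapsto v_P(W_l)$ is the minimum of finitely many linear forms, read off from the expansion of a local equation of $W_l$ in $y_1,\dots,y_n$.
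Choose linearly independent integer points $P_1,\dots,P_n$ in a convex subcone on which all these functions are linear, and put $P=P_1+\dots+P_n$.

The form $\omega|_T$ is an invariant volume form.
So the valuations attached to contact orders are exactly the toric valuations $v_p$ attached to nonzero cocharacters $p$ of $T$.
Define $p$ and $Q$ by $v_P=v_p$ and $v_Q=v_{-p}$.
Consider the dominant rational map
\[\bbP^1\times T\dashrightarrow Y,\qquad (s,t)\longmapsto p(s)\,t.\]
It is defined along $\bbP^1\times\{t\}$ for general $t$.
The orders of vanishing along $\{0\}\times T$ and $\{\infty\}\times T$ induce the valuations $v_P$ and $v_Q$ on $\C(Y)$.
So for general $t$ we obtain a cylinder with contact orders $P$ and $Q$, whose class $\beta$ is independent of $t$ and satisfies
\begin{equation}\label{eq:class}
W_l\cdot\beta=v_P(W_l)+v_Q(W_l)=\sum_{j=1}^n v_{P_j}(W_l)+v_Q(W_l).
\end{equation}
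These cylinders cover a dense subset of $U$, so $N(P,Q,\beta)>0$.
By Proposition \ref{prop:splitting}, we have $N(P_1,\dots,P_n,Q,\beta)>0$ as well.

Now let $f$ be any curve of one of these two types which meets $T$.
By \eqref{eq:class}, equality holds in \eqref{eq:order} at every puncture, and $f$ meets $W_l$ nowhere else.
This proves the last assertion of the proposition.
For a character $\chi$ of $T$, the divisor of $\chi$ on $Y$ is a combination of the $W_l$ and the $D_i$.
So the divisor of $\chi\circ f$ depends only on the type and the punctures.
Hence $f$ is determined by its punctures and by $f(\infty)$, and both counts are equal to one.
\end{proof}

\section{Construction of the torus}\label{sec:torus}

In this section we prove the implication (\ref{item:connecting})$\Rightarrow$(\ref{item:torus}) of Theorem \ref{thm:criterion}, and then Theorem \ref{thm:rationality}.
The key step is Proposition \ref{prop:morphism}.

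\begin{lem}\label{lem:lines}
A very general point $x\in U(\C)$ has the following property: for every field $\kappa\supset\C$, every morphism $g\colon\bbA^1_\kappa\to U_\kappa$ with $g(0)=x$ is constant.
\end{lem}
\begin{proof}
Fix a closed embedding of $U$ in an affine space.
By specializing the coefficients of $g$, we reduce to $\kappa=\C$.
It suffices to show that for each $d$, the nonconstant maps $\bbA^1\to U$ of degree at most $d$ do not cover a dense subset.
Otherwise there are a smooth variety $B$ and a dominant morphism $\bbA^1\times B\to U$ which is nonconstant along $\bbA^1$.
Cutting down $B$, we may assume $\dim B=n-1$.
Then $\omega$ pulls back to a nonzero logarithmic $n$-form on $\bbA^1\times B$.
There is no such form, because $\Omega^1_{\bbP^1}(\log\infty)=\cO(-1)$.
\end{proof}

\begin{construction}\label{const:Psi}
Assume $N(\bP,\beta)=1$.
Then $\Phi$ is an isomorphism over the open set $O$ of Proposition \ref{prop:count}.
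Fix a point $x$ as in Lemma \ref{lem:lines} such that
\[O_x\coloneqq\{\ba\in C_k\mid(\ba,x)\in O\}\]
is nonempty.
For $\ba\in O_x$, let $f_\ba$ be the unique curve of type $(\bP,\beta)$ with punctures $\ba$ and $f_\ba(\infty)=x$.
We define a morphism
\[\Psi\colon O_x\longrightarrow U,\qquad\ba\longmapsto f_\ba(0).\]
The affine transformations of $\bbA^1$ fix $\infty$ and preserve the type of a curve.
So uniqueness gives
\begin{equation}\label{eq:equivariance}
\Psi(\lambda\ba)=\Psi(\ba),\qquad f_\ba(s)=\Psi(a_1-s,\dots,a_k-s)
\end{equation}
for $\ba\in O_x$ and all but finitely many $\lambda$ and $s$.
\end{construction}

\begin{prop}\label{prop:morphism}
The map $\Psi$ extends to a morphism $\Gm^k\to U$.
\end{prop}
\begin{proof}
Choose generators $g_1,\dots,g_q$ of the algebra $\cO(U)$ which vanish at $x$.
Since $U$ is affine and $\Gm^k$ is normal, it suffices to show that the rational functions $g_\nu\circ\Psi$ have no pole along any prime divisor of $\Gm^k$.
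Fix such a divisor.
Extend the associated absolute value to an algebraic closure $K$ of $\C(a_1,\dots,a_k)$.
Let $K^\circ$ be the valuation ring and $\kappa$ the residue field.
Note that $|a_j|=1$ for all $j$.

Consider the generic member $f$ of the family $f_\ba$, as a curve over $K$, and use the coordinate $z=1/s$ centered at $\infty$.
The function $g_\nu\circ f$ has poles only at the punctures, and vanishes at $z=0$.
So for some integer $e$ we have
\[g_\nu\circ f=\frac{F_\nu(z)}{\prod_j(1-a_jz)^e}=\sum_{l\ge1}c_{\nu,l}\,z^l,\]
where $F_\nu\in K[z]$ has degree at most $ke$.
As $|a_j|=1$, the numbers $|c_{\nu,l}|$ are bounded.

We claim that $|c_{\nu,l}|\le1$ for all $\nu$ and $l$.
Suppose the contrary.
Then $\rho\coloneqq\sup|c_{\nu,l}|^{1/l}$ is greater than $1$.
By boundedness, the supremum is attained, and only for finitely many pairs $(\nu,l)$.
Choose $\lambda\in K$ with $|\lambda|=1/\rho$.
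The power series $\sum_l c_{\nu,l}\lambda^lz^l$ have coefficients in $K^\circ$.
Their reductions in $\kappa[\![z]\!]$ are polynomials without constant term, and they are not all zero.
These polynomials satisfy the equations of $U$, because the equations have coefficients in $\C\subset K^\circ$.
So they define a nonconstant morphism $\bbA^1_\kappa\to U_\kappa$ sending $0$ to $x$.
This contradicts Lemma \ref{lem:lines}, and the claim follows.

By the claim, $F_\nu$ has coefficients in $K^\circ$.
Now $g_\nu\circ\Psi$ is the value of $g_\nu\circ f$ at $z=\infty$.
This is the coefficient of $z^{ke}$ in $F_\nu$ divided by $\prod_j(-a_j)^e$.
So it lies in $K^\circ$, as required.
\end{proof}

Let $T\subset\bbP^{k-1}$ be the complement of the coordinate hyperplanes $L_1,\dots,L_k$.
By \eqref{eq:equivariance}, the map $\Psi$ descends to a morphism $T\to U$, which we still call $\Psi$.
For $t\in T$ and $\ba\in C_k$, consider the parametrized line
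\[\ell_{t,\ba}\colon\bbP^1\longrightarrow\bbP^{k-1},\qquad s\longmapsto[\,t_1(a_1-s):\dots:t_k(a_k-s)\,].\]
It meets $L_j$ at $s=a_j$, and satisfies $\ell_{t,\ba}(\infty)=t$ and $\ell_{t,\ba}(0)=t\cdot[\ba]$.
By \eqref{eq:equivariance}, we have $\Psi\circ\ell_{1,\ba}=f_\ba$, where $1\in T$ is the identity.

\begin{lem}\label{lem:translates}
Let $t\in T$.
For general $\ba$, the map $\Psi\circ\ell_{t,\ba}$ is a curve of type $(\bP,\beta)$ with punctures $\ba$.
\end{lem}
\begin{proof}
Let $V\subset\bbP^{k-1}$ be the domain of definition of the rational map $\Psi\colon\bbP^{k-1}\dashrightarrow Y$.
Its complement has codimension at least two, and is disjoint from $T$ by Proposition \ref{prop:morphism}.
So a general line through any given point of $T$ is contained in $V$.

Since $\Psi(T)\subset U$, we have $\Psi^*D_i=\sum_jb_{ij}L_j$ on $V$, for some integers $b_{ij}$.
A general line $\ell_{1,\ba}$ meets each $L_j$ transversally at a general point, and is mapped to the curve $f_\ba$.
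Therefore $b_{ij}=m_i(P_j)$ and $\Psi(L_j\cap V)\subset Z(P_j)$.
The lines contained in $V$ form an irreducible family, so their images all have class $\beta$.
Hence $\Psi\circ\ell_{t,\ba}$ has type $(\bP,\beta)$ whenever the line $\ell_{t,\ba}$ lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Section \ref{sec:splitting}, it remains to prove (\ref{item:connecting})$\Rightarrow$(\ref{item:torus}).
Assume that $N(\bP,\beta)=1$ and that $(\bP,\beta)$ is connecting.
Since $\Phi^{-1}(O)$ is dense in $H^\fr(\bP,\beta)$, we can choose $x$ in Construction \ref{const:Psi} so that $\Psi\colon T\to U$ is dominant.
Consider the closed subgroup
\[\Gamma\coloneqq\{\gamma\in T\mid\Psi(\gamma t)=\Psi(t)\text{ for all }t\in T\}.\]

Let $U'\subset U$ be the projection of $O$, which is a dense open subset.
Let $t,t'\in T$ satisfy $\Psi(t)=\Psi(t')\in U'$.
For general $\ba$ we have $(\ba,\Psi(t))\in O$.
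By Lemma \ref{lem:translates}, the curves $\Psi\circ\ell_{t,\ba}$ and $\Psi\circ\ell_{t',\ba}$ both lie in the fiber of $\Phi$ over this point.
So they are equal.
Evaluating at $s=0$, we get $\Psi(t\cdot[\ba])=\Psi(t'\cdot[\ba])$ for general $\ba$, and hence for all $\ba$.
Thus $t'/t\in\Gamma$.

We conclude that the induced dominant morphism $T/\Gamma\to U$ is injective over $U'$, so it is birational.
The quotient $T/\Gamma$ is a torus, and Lemma \ref{lem:open} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rationality}]
By Remark \ref{rem:blowup}, we may assume that $Z\coloneqq Z(P)$ is a component of $D$.
It is rational, since it is the divisor of a monomial valuation centered at a point.

Parametrize cylinders so that their punctures are $0$ and $\infty$.
The map $f\mapsto f(1)$ from the space of free cylinders of type $(P,Q,\beta)$ to $U$ is \'etale and birational.
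So it identifies this space with an open subset $V\subset U$.
The map $f\mapsto f(0)$ becomes a morphism $\pi\colon V\to Z$, which is dominant by Remark \ref{rem:blowup}.
Rescaling the parameter of a free cylinder $f$, we see that $f(\Gm)\subset V$, and that $\pi$ takes the constant value $f(0)$ on $f(\Gm)$.

The rational map $\pi\colon Y\dashrightarrow Z$ is defined at a general point $y\in Z$.
Following a cylinder with $f(0)=y$, we find $\pi(y)=y$.
So $Z$ is a rational section of $\pi$, and $\pi$ is smooth at $y$.
The fiber of $\pi|_V$ over $y$ is a union of images of cylinders, and the closure of each of them contains $y$.
By smoothness at $y$, there is only one such image.
Hence the generic fiber of $\pi$ is a geometrically integral curve of genus zero with a smooth rational point.
So $U$ is birational to $\bbP^1\times Z$.
\end{proof}

\begin{example}\label{ex:quotient}
Let $U$ be the quotient of $\Gm^3$ by the free involution $\iota(t_1,t_2,t_3)=(t_1^{-1},t_2^{-1},-t_3)$.
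It is a smooth affine log Calabi-Yau threefold with maximal boundary.
Its fundamental group is not abelian, so it contains no open torus.

Nonzero cocharacters $p_1,\dots,p_k$ with sum zero give curves in $\Gm^3$, and hence a type $(\bP,\beta)$ on $U$.
Here $\beta$ is determined by $\bP$, because $\Pic(U)$ is torsion.
A general curve of this type has trivial local monodromies for the double cover.
So it lifts to $\Gm^3$, with cocharacter $p_j$ or $\iota p_j$ at the $j$-th puncture.
For $p_1=-p_2=(0,0,1)$ we get $N(\bP,\beta)=1$, and the type is not connecting.
If instead the $p_j$ span $\Z^3$ and no proper nonempty partial sum of them is fixed by $\iota$, then the type is connecting and $N(\bP,\beta)=2$.
\end{example}

\section{Deformation invariance}\label{sec:deformation}

In this section we prove Theorem \ref{thm:deformation}.
Any two points of $S$ are joined by a chain of curves, so we may assume that $S$ is a smooth connected curve.
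Fix a point $0\in S$, and put $\cU=\cY\setminus\cD$.
Since $h^0(K_{Y_s}+D_s)=1$ for all $s$, the volume form $\omega_0$ of $U_0$ extends, over a neighborhood of $0$, to a section $\omega$ of $K_{\cY/S}+\cD$.

We will use the invariance of log plurigenera in the following form.

\begin{thm}[{\cite[Theorem 1.8(1)]{HMX}}]\label{thm:HMX}
Let $\cY\to S$ be a projective morphism of smooth varieties.
Let $\Delta$ be a $\mathbb Q$-divisor with coefficients in $[0,1)$ such that $(\cY,\Delta)$ is snc over $S$ and $\Delta$ is big over $S$.
If $m$ is a positive integer such that $m\Delta$ is integral, then $h^0(Y_s,m(K_{Y_s}+\Delta_s))$ is independent of $s$.
\end{thm}

\begin{prop}\label{prop:openness}
If $U_0$ contains an open torus, then so does $U_s$ for all $s$ in a Zariski neighborhood of $0$.
\end{prop}
\begin{proof}
We are free to replace $S$ by an affine \'etale neighborhood of $0$.
So we may assume that the strata of $\cD$ have connected fibers.
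If $\omega_0$ has a pole along a component of $D_0$, then $\omega$ has a pole along the corresponding component of the nearby fibers.
So contact orders on $Y_0$ define contact orders on all nearby fibers.

Let $T\subset U_0$ be an open torus, and let $(\bP,\beta)$ be the type with $n+1$ punctures given by Proposition \ref{prop:torus}.
It is connecting by Proposition \ref{prop:splitting}.
Blowing up strata of $\cD$, we may assume that the centers of its contact orders are components of $D_0$.
The new boundary is still the support of an effective relatively ample divisor, which we call $A$.
Let $W_1,\dots,W_r\subset Y_0$ be the closures of the components of $U_0\setminus T$.
A general free curve of type $(\bP,\beta)$ misses them: away from the punctures by Proposition \ref{prop:torus}, and at the punctures by Remark \ref{rem:blowup}.
It also misses the effective divisor $\cR\coloneqq\dv(\omega)+\cD$.
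Thus
\begin{equation}\label{eq:zero}
W_l\cdot\beta=\cR\cdot\beta=0.
\end{equation}

\emph{Step 1: we deform the divisors.}
Since $Y_0$ is rational, we have $H^1(Y_s,\cO)=H^2(Y_s,\cO)=0$ near $0$.
So the relative Picard scheme is \'etale over $S$, and we may assume that $\cO(W_l)$ extends to a line bundle $M_l$ on $\cY$.
Take $c\gg0$ and a general member $G_l\in|M_l+cA|$.
After shrinking $S$, the divisor $\cD+G_l$ is snc over $S$.
For a small rational number $\epsilon>0$, Theorem \ref{thm:HMX} applies to
\[\Delta_l=\cD-\epsilon cA+\epsilon G_l.\]
Choose $m>0$ such that $e\coloneqq m\epsilon$ is an integer.
Then $m\Delta_l$ is integral, and
\[m(K_{\cY/S}+\Delta_l)\sim m\cR+eM_l.\]
By Theorem \ref{thm:HMX} and Grauert's theorem, every section of this line bundle on $Y_0$ extends to $\cY$.
We obtain effective divisors $\cW_l$ on $\cY$ with
\[\cW_l|_{Y_0}=m\cR|_{Y_0}+eW_l.\]
After shrinking $S$, neither $\cR$ nor any $\cW_l$ contains a fiber.

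\emph{Step 2: we deform the characters.}
Let $\chi$ be a character of $T$, and write $\dv(\chi)=\sum\alpha_lW_l+\sum\gamma_iD_{i,0}$ on $Y_0$.
The divisor
\begin{equation}\label{eq:divisor}
\sum_l\alpha_l(\cW_l-m\cR)+e\sum_i\gamma_i\cD_i
\end{equation}
restricts to $\dv(\chi^e)$ on $Y_0$.
The zero section of the relative Picard scheme is open.
So after shrinking $S$, \eqref{eq:divisor} is the divisor of a rational function $\widetilde\chi$ on $\cY$ which restricts to $\chi^e$.
Doing this for a basis of the characters, we obtain a rational map $u\colon\cY\dashrightarrow\Gm^n$ whose restriction to $T$ is an isogeny.
Hence $u|_{Y_s}$ is generically \'etale for $s$ near $0$.

\emph{Step 3: we count.}
Let $\cH^\fr\to S$ be the family of free curves with contact orders $\bP$ in the fibers of $\cY$.
It is smooth over $S$ by Lemma \ref{lem:etale}.
Since $(\bP,\beta)$ is connecting, the two-point evaluation $\cH^\fr\to\cU\times_S\cU$ is smooth at some curve of class $\beta$ in $Y_0$.
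So for $s$ near $0$, this curve deforms to a free curve in $Y_s$, whose type $(\bP,\beta_s)$ is connecting.
In particular $N(\bP,\beta_s)\ge1$.
By \eqref{eq:zero}, we have $\cW_l\cdot\beta_s=\cR\cdot\beta_s=0$.

Let $x\in U_s$ be a point outside $\cR$ and the $\cW_l$, at which $u|_{Y_s}$ is \'etale.
Let $f$ be any curve of type $(\bP,\beta_s)$ with $f(\infty)=x$.
It is not contained in $\cR$ or in any $\cW_l$, so it is disjoint from them.
By \eqref{eq:divisor}, the divisor of $\widetilde\chi\circ f$ is $e\sum\gamma_if^*\cD_i$, which depends only on $\bP$ and the punctures.
So $u\circ f$ is determined by the punctures and by $x$.
As $u|_{Y_s}$ is \'etale at $x$, the same is true of $f$.
Therefore $N(\bP,\beta_s)=1$, and $U_s$ contains an open torus by Theorem \ref{thm:criterion}.
\end{proof}

\begin{prop}\label{prop:specialization}
If the geometric generic fiber of $\cU\to S$ contains an open torus, then so does $U_0$.
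\end{prop}
\begin{proof}
Let $o\in Y_0$ be a point lying on $n$ essential components.
After a finite base change, we may assume that the stratum through $o$ is a section, and that the generic fiber contains a split open torus $\Spec K[\chi_1^{\pm1},\dots,\chi_n^{\pm1}]$, where $K=\C(S)$.
Put $R=\cO_{S,0}$.
Multiplying the $\chi_i$ by powers of a uniformizer, we may assume that they have order zero along $Y_0$.
Write
\[\omega=c\,\dlog\chi_1\wedge\dots\wedge\dlog\chi_n,\qquad c\in K^\times.\]
Take iterated residues along the section through $o$.
The residue of $\omega$ is a unit of $R$, because that of $\omega_0$ at $o$ is nonzero.
The residue of $\dlog\chi_1\wedge\dots\wedge\dlog\chi_n$ is an integer, namely a determinant of orders of vanishing.
So $c$ is a unit of $R$.

It follows that the restrictions $\bar\chi_i$ of the $\chi_i$ to $Y_0$ satisfy $\dlog\bar\chi_1\wedge\dots\wedge\dlog\bar\chi_n\ne0$.
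So they are algebraically independent.
Hence the order along $Y_0$ of a Laurent polynomial in the $\chi_i$ is the minimum of the orders of its coefficients.
This gives
\[\C(U_0)=\C(\bar\chi_1,\dots,\bar\chi_n),\qquad\cO(\cU_R)\subset R[\chi_1^{\pm1},\dots,\chi_n^{\pm1}].\]
The scheme $\cU_R$ is affine, so reducing the inclusion modulo the maximal ideal of $R$, we obtain a birational morphism $\Gm^n\to U_0$.
It is an open immersion by Lemma \ref{lem:open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deformation}]
By Proposition \ref{prop:openness}, all but finitely many fibers over the curve $S$ contain an open torus.
The family is defined over a countable subfield of $\C$.
So a very general fiber is isomorphic to the geometric generic fiber, over some isomorphism of fields $\C\simeq\overline{\C(S)}$.
Hence the geometric generic fiber contains an open torus.
We conclude by applying Proposition \ref{prop:specialization} at every point of $S$.
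\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} R.~Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978).

\bibitem{CKT} A.~Chambert-Loir, M.~Kontsevich and Y.~Tschinkel, \emph{Burnside rings and volume forms with logarithmic poles}, preprint, 2023.

\bibitem{dFH} T.~de Fernex and C.~D.~Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. \textbf{651} (2011).

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi-Yau surfaces I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015).

\bibitem{GS} M.~Gross and B.~Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

\bibitem{HKY} P.~Hacking, S.~Keel and T.~Y.~Yu, \emph{Secondary fan, theta functions and moduli of Calabi-Yau pairs}, arXiv:2008.02299.

\bibitem{HMX} C.~D.~Hacon, J.~McKernan and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. \textbf{177} (2013).

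\bibitem{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{HPT} B.~Hassett, A.~Pirutka and Y.~Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. \textbf{220} (2018).

\bibitem{JM} L.~Ji and J.~Moraga, \emph{Toricity in families}, preprint, 2024.

\bibitem{Jo} S.~Johnston, \emph{Comparison of nonarchimedean and logarithmic mirror constructions via the Frobenius structure theorem}, J. Lond. Math. Soc. \textbf{110} (2024).

\bibitem{Ka} A.-S.~Kaloghiros, \emph{Some examples of Calabi-Yau pairs with maximal intersection and no toric model}, in: Birational geometry and moduli spaces, Springer INdAM Series 39, 2020.

\bibitem{KWY} S.~Keel, L.~White and T.~Y.~Yu, \emph{Log Calabi-Yau mirror symmetry and non-archimedean disks}, arXiv:2411.04067.

\bibitem{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus}, Ann. of Math. \textbf{198} (2023).

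\bibitem{Mo} J.~Moraga, \emph{Cluster type varieties}, arXiv:2602.23584.

\bibitem{MZ} J.~Moraga and J.~P.~Z\'u\~niga, \emph{Degenerations of cluster type varieties}, preprint, 2025.

\bibitem{Mori} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. \textbf{110} (1979).

\bibitem{Yu1} T.~Y.~Yu, \emph{Enumeration of holomorphic cylinders in log Calabi-Yau surfaces. I}, Math. Ann. \textbf{366} (2016).

\bibitem{Yu2} T.~Y.~Yu, \emph{Enumeration of holomorphic cylinders in log Calabi-Yau surfaces. II. Positivity, integrality and the gluing formula}, Geom. Topol. \textbf{25} (2021), arXiv:1608.07651.

\end{thebibliography}

\end{document}
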